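\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Q}{\mathsf{q}}
\newcommand{\T}{\mathsf{t}}
\newcommand{\Ss}{\mathsf{s}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\pw}{\mathsf{p}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\mfS}{\mathfrak{S}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\CT}{CT}

\begin{document}
\title{Stanley's character polynomials of type $BC$ and coloured
factorizations into three permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
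\noindent Rattan proved that the terms of highest degree in Stanley's
character polynomials count coloured factorizations. F\'eray proved this for
all terms, and Ben Dali and Do\l\k{e}ga proved positivity for the Jack
deformation. We prove positivity and integrality for a three-parameter
extension, built from Okounkov's interpolation Macdonald polynomials of type
$BC$. In the case of the orthogonal and symplectic groups, the coefficients
count coloured factorizations into three permutations.
\end{abstract}

\section{Introduction}

We write $\lambda\vdash d$ when $\lambda$ is a partition of $d$, and
$\ell(\lambda)$ for the number of its nonzero parts. A partition is identified
with its diagram, whose box $(i,j)$ lies in row $i$ and column $j$. For
$\nu,\mu\vdash k$, let $\omega_\mu\in\mfS_k$ be a fixed permutation of cycle
type $\mu$, and let $\chi_\nu(\mu)$ be the value on $\omega_\mu$ of the
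irreducible character indexed by $\nu$. If $\lambda\vdash d\geq k$, the
\emph{normalized character} is
\begin{equation}\label{eq:norm}
 d(d-1)\cdots(d-k+1)\,\frac{\chi_\lambda(\mu\,1^{d-k})}{\chi_\lambda(1^d)}
 =\sum_{\nu\vdash k}\chi_\nu(\mu)\,s^*_\nu(\lambda).
\end{equation}
Here $s^*_\nu$ is the shifted Schur function, and the equality is
\cite[(15.21)]{OO1}.

Let $\bp\times\bq$ be the shape with $p_i$ rows of length $q_i$, where
$q_1\geq\cdots\geq q_m\geq0$. We set $n=p_1+\cdots+p_m$ and
$n_i=p_{i+1}+\cdots+p_m$. Stanley \cite{St1} showed that on this shape
\eqref{eq:norm} is a polynomial $F_\mu(\bp;\bq)$, and in \cite{St2} he
conjectured a formula for it.

To state the formula, call a map $\psi:\{1,\dots,k\}\to\{1,\dots,m\}$ a
\emph{colouring}. Give each cycle of a permutation $\beta$ the largest colour
found among its elements. For $\bu=(u_1,\dots,u_m)$, let
$\bu^{\kappa(\beta,\psi)}$ be the monomial with one factor $u_i$ for each cycle
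of colour $i$. Let $\mfS_k^{(m)}$ be the set of pairs $(\sigma,\psi)$ in which
$\psi$ is constant on the cycles of $\sigma\in\mfS_k$. Rattan \cite{Ra} proved
Stanley's conjecture for the terms of highest degree, and F\'eray \cite{Fe}
proved it in full (see also \cite{FS}).

\begin{theorem}[F\'eray]\label{thm:feray}
For $\mu\vdash k$,
\[
 (-1)^kF_\mu(\bp;-\bq)=\sum_{(\sigma,\psi)\in\mfS_k^{(m)}}
 \bp^{\kappa(\sigma,\psi)}\,\bq^{\kappa(\sigma\omega_\mu,\psi)}.
\]
\end{theorem}

Lassalle \cite{La} conjectured that the Jack deformation of this polynomial has
nonnegative integer coefficients, and Ben Dali and Do\l\k{e}ga \cite{BDD}
proved it. Ben Dali and D'Adderio \cite{BDA} extended the Jack characters to
Macdonald polynomials and made several positivity conjectures. The first of
these, on their creation operator, was recently proved by Jing and Liu
\cite{JL}. All of this work concerns root systems of type $A$. The subject of
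this paper is type $BC$.

The right side of \eqref{eq:norm} comes from expanding a power sum in Schur
functions and replacing each Schur function by an interpolation polynomial. We
apply this recipe to the polynomials of Okounkov \cite{Ok1}, which are the
coefficients in the binomial formula for Koornwinder polynomials. Apart from
the factorial Schur and monomial functions, they and their degenerations are
the only symmetric interpolation polynomials with the extra vanishing property
\cite{Ok2}.

Let $\Q,\T,\Ss$ be parameters. As in \cite{BDA}, put
\[
 \gamma=\T-1,\qquad \alpha=\frac{\Q-1}{\gamma},\qquad b=\alpha-1 .
\]
For a box $\Box=(i,j)$, put $\xi(\Box)=\Q^{j-1}\T^{1-i}$ and
$c(\Box)=(\xi(\Box)-1)/\gamma$. Let $\pw_j$ be the power sums and $P_\nu$ the
Macdonald symmetric functions with parameters $\Q,\T$ \cite[Ch.~VI]{Mac}.
Define $\hh_j$ by
\begin{equation}\label{eq:H}
 H(w)=1+\gamma\sum_{j\geq1}\hh_jw^j=\prod_i\frac{1-wx_i}{1-\T wx_i}
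 =\exp\sum_{j\geq1}\frac{(\T^j-1)\pw_jw^j}{j},
\end{equation}
and expand
\[
 \hh_\mu=\hh_{\mu_1}\hh_{\mu_2}\cdots=\sum_{\nu\vdash k}\chi_\nu(\mu;\Q,\T)\,P_\nu .
\]
When $\Q=\T$, these coefficients form the character table of the
Iwahori--Hecke algebra \cite{Ram}. When $\T=1$, we have $\hh_\mu=\pw_\mu$.

For $\ell(\nu)\leq n$, Okounkov's polynomial $\bar P_\nu(z_1,\dots,z_n)$ is the
Laurent polynomial with the following properties. It is invariant under
permuting and inverting the variables, its top homogeneous part is $P_\nu$, and
it vanishes at $z_j=\Q^{\lambda_j}\T^{n-j}\Ss$ unless $\lambda$ contains $\nu$.
For $\ell(\nu)>n$ it is zero. We define
\begin{align*}
 I_\nu(\lambda)&=\bar P_\nu\bigl(\Q^{\lambda_1}\T^{n-1}\Ss,\dots,\Q^{\lambda_n}\Ss\bigr)
 \prod_{\Box\in\nu}\frac{-\xi(\Box)}{\Ss\gamma^2},\\
 \Sigma_\mu(\lambda)&=\sum_{\nu\vdash k}\chi_\nu(\mu;\Q,\T)\,I_\nu(\lambda),
\end{align*}
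and call $\Sigma_\mu$ the \emph{character of type $BC$}. Its counterpart of
type $A$ is built from the shifted Macdonald polynomials $P^*_\nu$:
\begin{align*}
 P^*_\nu(x_1,\dots,x_n)&=\lim_{\Ss\to\infty}\Ss^{-|\nu|}
 \bar P_\nu\bigl(x_1\T^{n-1}\Ss,\dots,x_n\Ss\bigr),\\
 \Sigma^A_\mu(\lambda)&=(-\gamma)^{-k}\sum_{\nu\vdash k}\chi_\nu(\mu;\Q,\T)\,
 P^*_\nu\bigl(\Q^{\lambda_1},\dots,\Q^{\lambda_n}\bigr).
\end{align*}
At $b=\gamma=0$, the function $(-1)^k\Sigma^A_\mu$ is \eqref{eq:norm}.

The coefficients in our results lie in $\NN[b,\gamma,\T^{-1}]$. After
multiplication by a power of $\T$, they are thus polynomials in $b$ and
$\gamma$ with nonnegative integer coefficients.

\begin{theorem}[Main Theorem]\label{thm:main}
For every $\mu\vdash k$ and $m\geq1$ there is a polynomial
$K_\mu(\ba;\bu,\bv)$ in $3m$ variables, with coefficients in
$\NN[b,\gamma,\T^{-1}]$, that has the following properties.
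\begin{enumerate}
\item For every shape $\bp\times\bq$, the character $\Sigma_\mu(\bp\times\bq)$
is the value of $K_\mu$ at
\begin{equation}\label{eq:values}
 a_i=\frac{\T^{p_i}-1}{\gamma},\qquad u_i=\frac{1-\Q^{q_i}}{\gamma},\qquad
 v_i=\frac{1-\Q^{-q_i}\Ss^{-2}\T^{1-p_i-2n_i}}{\gamma}.
\end{equation}
\item With the same $\ba$ and $\bu$, the character $\Sigma^A_\mu(\bp\times\bq)$
is the coefficient of $v^k$ in $K_\mu(\ba;\bu,(v,\dots,v))$.
\item At $b=\gamma=0$,
\begin{equation}\label{eq:three}
 K_\mu(\ba;\bu,\bv)=\sum_{(\sigma,\psi)\in\mfS_k^{(m)}}\ 
 \sum_{\beta\beta'=\sigma\omega_\mu}
 \ba^{\kappa(\sigma,\psi)}\,\bu^{\kappa(\beta,\psi)}\,\bv^{\kappa(\beta',\psi)}.
\end{equation}
\end{enumerate}
\end{theorem}

For example, take $m=1$ and write $e=(b+\gamma\alpha)/\T$. Then $K_1=auv$ and
\[
 K_2=auv\Bigl[(1+\gamma a)\bigl(uv+e(u+v)+e^2+\alpha/\T\bigr)+a(u+v+e)\Bigr].
\]
The terms of \eqref{eq:three} of degree $k$ in $\bv$ are those in which
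$\beta'$ is the identity. So parts 2 and 3 give Theorem \ref{thm:feray}, and
with it Rattan's theorem. The case $\gamma=0$ of part 2 gives the theorem of
Ben Dali and Do\l\k{e}ga, as we explain in a closing remark.

The $3m$ quantities in \eqref{eq:values} depend on only $2m+1$ free parameters.
Positivity also holds in algebraically independent coordinates, where the
polynomial is unique.

\begin{theorem}\label{thm:free}
Put $q_{m+1}=0$ and define $a_i$, $r_i$ and $w$ by
\[
 1+\gamma a_i=\T^{p_i},\qquad 1+\gamma r_i=\Q^{q_{i+1}-q_i},\qquad
 1+\gamma w=\Q^{q_1}\Ss^2\T^{-1}.
\]
Then $(\Ss^2\T^{n-1})^k\,\Sigma_\mu(\bp\times\bq)$ is a polynomial in
$a_1,\dots,a_m,r_1,\dots,r_m,w$ with coefficients in $\NN[b,\gamma,\T^{-1}]$.
\end{theorem}

Finally, let $s^{[h]}_\nu(\lambda)$ be the factorial Schur function in the
variables $(\lambda_j+n-j+h)^2$, with nodes $h^2,(h+1)^2,\dots$. For
$h=1,\frac12,0$, these functions take the place of $s^*_\nu$ in the binomial
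formulas for the characters of $Sp(2n)$, $SO(2n+1)$ and $SO(2n)$, respectively
\cite{OO2}. The following is therefore Stanley's formula for these groups.

\begin{cor}[Main Corollary]\label{cor:main}
Let $v_i=q_i+p_i+2n_i+2h-1$. Then
\[
 (-1)^k\sum_{\nu\vdash k}\chi_\nu(\mu)\,s^{[h]}_\nu(\bp\times\bq)=
 \sum_{(\sigma,\psi)\in\mfS_k^{(m)}}\ \sum_{\beta\beta'=\sigma\omega_\mu}
 \bp^{\kappa(\sigma,\psi)}(-\bq)^{\kappa(\beta,\psi)}\bv^{\kappa(\beta',\psi)}.
\]
\end{cor}

Two things are not proved here. The Macdonald characters of \cite{BDA} are
defined with $\pw_\mu$ in place of $\hh_\mu$, and for $\gamma\neq0$ we do not
obtain positivity for that choice. Also, away from $b=\gamma=0$ we compute
$K_\mu$ by a recurrence without subtractions, and not by a statistic on
factorizations.

The proofs are completed at the end of Section \ref{sec:proof}.

\section{The Okounkov formula for interpolation polynomials}

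In this section we write $\Sigma_\mu(\bp\times\bq)$ as a product of $m$
operators, one for each rectangle. Operators of this kind are used in type $A$
in \cite{BDD,BDA}.

Let $\Lambda$ be the ring of symmetric functions over the field of rational
functions in all our parameters, and let $\CT f$ be the constant term of
$f\in\Lambda$. An \emph{alphabet} $Z$ is any sequence of scalars $\pw_j[Z]$. A
single variable $z$ is the alphabet with $\pw_j[z]=z^j$, and alphabets are
added by adding their power sums. Let $U_Z$ be the automorphism of $\Lambda$
given by $\pw_j\mapsto\pw_j+\pw_j[Z]$, so that
$U_ZP_\nu=\sum_\rho P_{\nu/\rho}[Z]\,P_\rho$. The following formula is from
\cite{Ok1}, in the normalization of \cite{Ko}.

\begin{theorem}[Okounkov]\label{thm:ok}
We have
\[
 \bar P_\nu=\sum\ \prod_{j=1}^nP_{\nu^{j-1}/\nu^j}[1]
 \prod_{\Box\in\nu^{j-1}/\nu^j}
 \Bigl(z_j+\frac1{z_j}-\xi(\Box)\T^{n-j}\Ss-\frac1{\xi(\Box)\T^{n-j}\Ss}\Bigr),
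\]
where the sum is over all chains
$\nu=\nu^0\supseteq\nu^1\supseteq\cdots\supseteq\nu^n=\emptyset$.
\end{theorem}

For a polynomial $G(c)$ and an alphabet $Z$, define an operator on $\Lambda$ by
\begin{equation}\label{eq:Gamma}
 \Gamma(G,Z)\,P_\nu=\sum_\rho P_{\nu/\rho}[Z]\prod_{\Box\in\nu/\rho}G(c(\Box))\;P_\rho .
\end{equation}
Since $U_ZU_{Z'}=U_{Z+Z'}$, we have $\Gamma(G,Z)\Gamma(G,Z')=\Gamma(G,Z+Z')$.
Put $G_x(c)=c+(1-x)/\gamma$, so that $G_x(c(\Box))=(\xi(\Box)-x)/\gamma$.

At $z_j=x_j\T^{n-j}\Ss$, the factor of a box in Theorem \ref{thm:ok} is
\[
 -\frac{\T^{n-j}\Ss}{\xi(\Box)}\bigl(\xi(\Box)-x_j\bigr)\bigl(\xi(\Box)-x_j'\bigr),
 \qquad\text{where } x_j'=x_j^{-1}\Ss^{-2}\T^{-2(n-j)}.
\]
Taking $x_j=\Q^{\lambda_j}$ gives
\begin{equation}\label{eq:rowsBC}
 I_\nu(\lambda)=\CT\ \Gamma(G_{x_n}G_{x_n'},1)\cdots
 \Gamma(G_{x_1}G_{x_1'},\T^{n-1})\,P_\nu ,
\end{equation}
and letting $\Ss\to\infty$ with arbitrary $x_j$ gives
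\begin{equation}\label{eq:rowsA}
 (-\gamma)^{-|\nu|}P^*_\nu(x_1,\dots,x_n)=\CT\ \Gamma(G_{x_n},1)\cdots
 \Gamma(G_{x_1},\T^{n-1})\,P_\nu .
\end{equation}
Within one rectangle $x_j$ is constant, but $x_j'$ is not. The next lemma
allows us to make it constant.

\begin{lemma}\label{thm:sym}
The operator
$M=\Gamma(G_{x_p},z)\,\Gamma(G_{x_{p-1}},z\T)\cdots\Gamma(G_{x_1},z\T^{p-1})$ is
a symmetric function of $x_1\T^{p-1},x_2\T^{p-2},\dots,x_p$.
\end{lemma}

\begin{proof}
Write $MP_\nu=\sum_\rho M_{\nu\rho}P_\rho$. The entry $M_{\nu\rho}$ is
$z^{|\nu/\rho|}$ times a quantity free of $z$, so we may take $z=\T^{n-p}$ with
$n\geq p+|\nu|$. By \eqref{eq:rowsA},
\[
 P^*_\nu(x_1,\dots,x_n)=\sum_\rho(-\gamma)^{|\nu/\rho|}M_{\nu\rho}\,
 P^*_\rho(x_{p+1},\dots,x_n).
\]
The left side is symmetric in the $x_j\T^{n-j}$, because $\bar P_\nu$ is
symmetric. The $P^*_\rho$ on the right are linearly independent, because their
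top homogeneous parts are Macdonald polynomials in at least $|\nu|$ variables.
Hence each $M_{\nu\rho}$ has the stated symmetry.
\end{proof}

Let $Z(a,z)$ be the alphabet with
\[
 \pw_j[Z(a,z)]=z^j\,\frac{(1+\gamma a)^j-1}{\T^j-1}.
\]
If $1+\gamma a=\T^p$, this is $z+z\T+\cdots+z\T^{p-1}$. We now define
\begin{equation}\label{eq:K}
 K_\mu(\ba;\bu,\bv)=\CT\ \Gamma_m\cdots\Gamma_2\Gamma_1\,\hh_\mu ,
\end{equation}
where
\[
 \Gamma_i=\Gamma\bigl((c+u_i)(c+v_i),\,Z(a_i,z_i)\bigr),\qquad
 z_i=\prod_{j>i}(1+\gamma a_j).
\]

\begin{proposition}\label{thm:values}
Parts 1 and 2 of Theorem \ref{thm:main} hold for the polynomial \eqref{eq:K}.
\end{proposition}

\begin{proof}
Put $x=\Q^{q_i}$ and $\tilde x=x^{-1}\Ss^{-2}\T^{1-p_i-2n_i}$. At the values
\eqref{eq:values} we have $G_x=c+u_i$, $G_{\tilde x}=c+v_i$ and
$z_i=\T^{n_i}$.

The rows $j$ of the $i$th rectangle are those with $n-j=n_i+l$ for
$0\leq l<p_i$. For such a row,
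\[
 x_j'\T^l=x^{-1}\Ss^{-2}\T^{-2n_i-l}=\tilde x\,\T^{p_i-1-l}.
\]
So the numbers $x_j'\T^l$ are a rearrangement of the numbers $\tilde x\T^l$. By
Lemma \ref{thm:sym}, the product of the operators $\Gamma(G_{x_j'},\T^{n-j})$
over these rows is unchanged when every $x_j'$ is replaced by $\tilde x$. This
product therefore equals $\Gamma(G_{\tilde x},Z(a_i,z_i))$.

Multiplying each $G_{x_j'}$ by $G_x$ multiplies the $(\nu,\rho)$ entry of the
product by $\prod_{\Box\in\nu/\rho}G_x(c(\Box))$. Thus the rows of the $i$th
rectangle contribute $\Gamma_i$ to \eqref{eq:rowsBC}. Part 1 follows on summing
over $\nu$ with the coefficients $\chi_\nu(\mu;\Q,\T)$.

For part 2, note that the operators in \eqref{eq:K} remove $k$ boxes in all. If
every $v_i$ equals $v$, the coefficient of $v^k$ is therefore obtained by
deleting the factors $c+v_i$. By \eqref{eq:rowsA}, the result is
$\Sigma^A_\mu(\bp\times\bq)$.
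\end{proof}

It remains to show that \eqref{eq:K} has positive coefficients. This is not
visible from \eqref{eq:Gamma}, which has both denominators and negative terms.

\section{Marked symmetric functions}

We pass to the ring $\Lambda[y]$, graded by $\deg y=1$, and think of $y$ as a
marked variable. The following operators act on it:
\begin{itemize}
\item $\eps$ sets $y=0$, and $Sf=(f-\eps f)/y$;
\item $D_x$ replaces $y$ by $xy$ and fixes $\Lambda$;
\item $\tau$ is the automorphism that fixes $y$ and sends $\pw_j$ to
$\pw_j+(\Q^j-1)y^j$.
\end{itemize}
With $H$ as in \eqref{eq:H}, define the degree-preserving operators
\[
 L=\tau\,D_{\Q/\T}\,H(S/\T),\qquad C=\frac{L-1}{\gamma}.
\]
Since $\eps\tau=\eps D_x=\eps$, for $f\in\Lambda$ and $j\geq1$ we have
\begin{equation}\label{eq:close}
 \eps Cf=0,\qquad \eps C\,y^jf=\T^{-j}\,\hh_jf .
\end{equation}

The operator $L$ is a form of the Lax operator of Nazarov and Sklyanin
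\cite{NS}. In the Jack case, Lemma \ref{thm:eigen} below belongs to the
spectral theory of Mickler and Moll \cite{MM}. The use of a marked variable to
handle products of contents is due to Chapuy and Do\l\k{e}ga \cite{CD}; see
\cite{BBD} for Macdonald polynomials.

From now on we fix $k$ and work only in degrees at most $k$.

\begin{lemma}\label{thm:eigen}
In these degrees, $\Lambda[y]$ is a direct sum of subspaces $V_\nu$, of degree
$|\nu|$, with the following properties.
\begin{enumerate}
\item $P_\nu\in V_\nu$.
\item $V_\nu$ is spanned by eigenvectors of $L$. The eigenvalue of each is
$\xi(\Box)$ for some box $\Box$ that can be added to $\nu$.
\item If $f\in V_\nu$, $|\nu|<k$ and $Lf=\xi(\Box)f$, then
$yf\in V_{\nu\cup\Box}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $N>k$ and put $y=x_1$. In degrees at most $k$, this identifies
$\Lambda[y]$ with the polynomials in $x_1,\dots,x_N$ that are symmetric in
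$x_2,\dots,x_N$.

We use the nonsymmetric Macdonald polynomials $E_\eta$, $\eta\in\NN^N$, with
parameters $\Q^{-1},\T^{-1}$. Inverting both parameters does not change
$P_\nu$. Let $f^{(i)}$ be $f$ with $x_i$ and $x_{i+1}$ exchanged, and put
\begin{gather*}
 T_if=\T^{-1}f+\frac{\T^{-1}x_i-x_{i+1}}{x_i-x_{i+1}}\,(f^{(i)}-f),\\
 \varpi f=f(\Q^{-1}x_N,x_1,\dots,x_{N-1}),\qquad
 Y=\T^{N-1}T_1\cdots T_{N-1}\varpi .
\end{gather*}
The following facts are standard; see \cite{Kn,Mar}.
\begin{itemize}
\item[(a)] The $E_\eta$ form a basis of the polynomials, and
$YE_\eta=\Q^{-\eta_1}\T^{\#\{j\,:\,\eta_j>\eta_1\}}E_\eta$.
\item[(b)] The span $W_\nu$ of the $E_\eta$ with $\eta$ a rearrangement of
$\nu$ contains $P_\nu$, and is stable under the invertible operators $T_i$.
\item[(c)] $x_N\varpi E_\eta$ is a multiple of
$E_{(\eta_2,\dots,\eta_N,\eta_1+1)}$.
\item[(d)] $T_ix_iT_i=\T^{-1}x_{i+1}$.
\end{itemize}

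We first show that $Y^{-1}=L$ on $\Lambda[y]$. From the definition of $T_i$,
\[
 \T\,T_i\,\frac1{1-wx_{i+1}}=\frac1{1-wx_i}\cdot\frac{1-\T wx_{i+1}}{1-wx_{i+1}} .
\]
Applying this for $i=N-1,\dots,1$ gives
\[
 \T^{N-1}T_1\cdots T_{N-1}\,\frac1{1-wx_N}=\frac{H(w)^{-1}}{1-\T wy}
 =D_\T H(S)^{-1}\frac1{1-wy}.
\]
For $f\in\Lambda[y]$, the polynomial $\varpi f$ is $D_{1/\Q}\tau^{-1}f$ with
$y$ replaced by $x_N$. The $T_i$ commute with multiplication by symmetric
polynomials, so $Y=D_\T H(S)^{-1}D_{1/\Q}\tau^{-1}$. Since
$H(S)D_{1/\T}=D_{1/\T}H(S/\T)$, the inverse of $Y$ is $L$.

Let $V_\nu=W_\nu\cap\Lambda[y]$. The space $\Lambda[y]$ is defined by the
equations $T_if=\T^{-1}f$ for $i\geq2$. By (b), it is therefore the direct sum
of the $V_\nu$, and part 1 holds. Part 2 follows from (a): if $\eta$ is a
rearrangement of $\nu$, then $\Q^{\eta_1}\T^{-\#\{j:\eta_j>\eta_1\}}=\xi(\Box)$,
where $\Box$ is the box added to the first row of $\nu$ of length $\eta_1$.

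For part 3, the eigenvalue determines $\eta_1$, so $f$ is a combination of
polynomials $E_\eta$ that all correspond to the same box $\Box$. By (d),
$T_{N-1}\cdots T_1x_1Y=x_N\varpi$. Then (a), (b) and (c) show that each
$x_1E_\eta$ lies in $W_{\nu\cup\Box}$.
\end{proof}

Let $G$ be a polynomial with indeterminate coefficients. Let $\Delta$ act on
$V_\nu$ as the scalar $\prod_{\Box\in\nu}G(c(\Box))$. Both $\Delta$ and $G(C)$
are invertible.

\begin{lemma}\label{thm:delta}
The operator $\Delta$ commutes with $L$ and with $\eps$, and
\[
 \Delta y=y\,G(C)\,\Delta,\qquad \Delta^{-1}S\Delta=G(C)\,S .
\]
\end{lemma}

\begin{proof}
Commutation with $L$ and the first identity are parts 2 and 3 of Lemma
\ref{thm:eigen}. The first identity shows that $\Delta$ preserves
$y\Lambda[y]$, and part 1 shows that it preserves $\Lambda$. Hence $\Delta$
commutes with $\eps$. Both sides of the second identity vanish on $\Lambda$,
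and by the first identity both send $yf$ to $G(C)f$.
\end{proof}

Let $\mathcal R$ be a semiring of scalars containing $\NN[b,\gamma,\T^{-1}]$.
It contains $\alpha=1+b$, $\T=1+\gamma$ and $\Q=1+\gamma\alpha$. Let
$\mathcal C$ be the set of polynomials in $y,\hh_1,\hh_2,\dots$ with
coefficients in $\mathcal R$. Call an operator \emph{positive} if it maps
$\mathcal C$ into itself. Clearly $y$, $S$ and $\eps$ are positive.

\begin{lemma}\label{thm:pos}
The operators $C$ and $L$ are positive.
\end{lemma}

\begin{proof}
It is enough to write each of the three factors of $L$ as $1+\gamma X$ with $X$
positive. For $H(S/\T)$ this is the definition \eqref{eq:H}. For $D_{\Q/\T}$ it
follows from $\Q/\T=1+\gamma b/\T$. For $\tau$, equation \eqref{eq:H} gives
\[
 \frac{\tau H(w)}{H(w)}=\frac{(1-\Q yw)(1-\T yw)}{(1-yw)(1-\Q\T yw)}
 =1+\frac{\gamma^2\alpha\,yw}{(1-yw)(1-\Q\T yw)} .
\]
Hence
\begin{equation}\label{eq:tau}
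 \tau\hh_j\in\hh_j+\gamma\alpha\,\mathcal C .
\end{equation}
Since $\tau$ is multiplicative and fixes $y$, the operator $(\tau-1)/\gamma$ is
positive.
\end{proof}

\section{Decomposition of the operators $\Gamma$ and the proof of the Main
Theorems}\label{sec:proof}

We now find a recurrence for $\Gamma=\Gamma(G,Z(a,z))$ that treats one part of
$\mu$ at a time. Write $G(c)=\sum_jg_jc^j$ and define
\begin{align*}
 W&=\frac{az}{\T}\,LS\sum_{j\geq0}\Bigl(\frac{z(1+\gamma a)}{\T}\,G(C)S\Bigr)^j,\\
 C'&=C+G(C)\,W,\\
 R&=1+\sum_{i,j\geq0}g_{i+j+1}\,C^i\,W\,(C')^j .
\end{align*}
The sum in $W$ is finite on each element of $\Lambda[y]$, because $S$ lowers
the degree.

\begin{lemma}\label{thm:rec}
For $f\in\Lambda$ and $j\geq1$,
\begin{equation}\label{eq:rec}
 \Gamma(\hh_jf)=\T^j\,\eps\,C'\,(yR)^j\,\Gamma f .
\end{equation}
\end{lemma}

\begin{proof}
Both sides are polynomial in the coefficients of $G$, so we may take these to
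be indeterminates. Extend $U=U_{Z(a,z)}$ to $\Lambda[y]$ by fixing $y$. By
\eqref{eq:Gamma}, the operator $\Delta^{-1}U\Delta$ extends $\Gamma$ to
$\Lambda[y]$, and we call it $\Gamma$ as well. We move $\Gamma$ past $\eps$,
$C$ and $y$ in turn.

The operator $U$ commutes with $y$, $S$, $\eps$, $D_x$ and $\tau$. In
particular, $\Gamma\eps=\eps\Gamma$ by Lemma \ref{thm:delta}.

By \eqref{eq:H}, $U$ multiplies the series $H(w)$ by
\[
 \phi(w)=\frac{1-zw}{1-z(1+\gamma a)w}=1+\frac{\gamma azw}{1-z(1+\gamma a)w}.
\]
Thus $UL=L\,\phi(S/\T)\,U$. Conjugating by $\Delta$ and using Lemma
\ref{thm:delta}, we obtain
\[
 \Gamma L=L\,\phi\bigl(G(C)S/\T\bigr)\,\Gamma=\bigl(L+\gamma\,G(C)W\bigr)\Gamma ,
\]
where the last step uses that $L$ commutes with $G(C)$. Therefore
$\Gamma C=C'\Gamma$.

Lemma \ref{thm:delta} also gives $\Delta^{-1}y=y\,G(C)^{-1}\Delta^{-1}$. Hence
\[
 \Gamma y=\Delta^{-1}y\,U\Delta\,G(C)=y\,G(C)^{-1}\,\Gamma\,G(C)
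 =y\,G(C)^{-1}G(C')\,\Gamma .
\]
The inverse in this expression cancels. Indeed, by telescoping,
\[
 (C')^l-C^l=\sum_{i+j=l-1}C^i(C'-C)(C')^j=G(C)\sum_{i+j=l-1}C^i\,W\,(C')^j ,
\]
so $G(C')=G(C)R$. Therefore $\Gamma y=yR\,\Gamma$.

By \eqref{eq:close}, $\hh_jf=\T^j\eps Cy^jf$. Applying $\Gamma$ and using the
three relations gives \eqref{eq:rec}.
\end{proof}

\begin{lemma}\label{thm:cone}
If $a$, $z$ and the coefficients of $G$ lie in $\mathcal R$, then
$\Gamma(G,Z(a,z))$ maps $\mathcal C\cap\Lambda$ into itself.
\end{lemma}

\begin{proof}
By Lemma \ref{thm:pos}, the operators $W$, $C'$ and $R$ are positive. We have
$\Gamma1=1$, so \eqref{eq:rec} gives $\Gamma\hh_\nu\in\mathcal C$ by induction
on $\ell(\nu)$.
\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\mathcal R=\NN[b,\gamma,\T^{-1},\ba,\bu,\bv]$. By Lemma \ref{thm:cone},
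$\Gamma_m\cdots\Gamma_1\hh_\mu$ lies in $\mathcal C$, so its constant term
$K_\mu$ lies in $\mathcal R$. Parts 1 and 2 are Proposition \ref{thm:values}.

For part 3 we use Jucys--Murphy elements, as F\'eray \cite{Fe} does for Theorem
\ref{thm:feray}. Put $\Q=\T$ and let $\T\to1$. Then $P_\nu$ becomes the Schur
function $s_\nu$, the number $c(i,j)$ becomes $j-i$, and each
$\pw_j[Z(a_i,z_i)]$ becomes $a_i$. Hence
\begin{equation}\label{eq:chains}
 K_\mu=\sum_{\nu\vdash k}\chi_\nu(\mu)\sum\ \prod_{i=1}^m
 s_{\nu^{i-1}/\nu^i}(1^{a_i})
 \prod_{\Box\in\nu^{i-1}/\nu^i}\bigl(c(\Box)+u_i\bigr)\bigl(c(\Box)+v_i\bigr),
\end{equation}
where the inner sum is over chains
$\nu=\nu^0\supseteq\cdots\supseteq\nu^m=\emptyset$.

Fix the sizes $k_i=|\nu^{i-1}/\nu^i|$. Let $\psi_0$ be the weakly decreasing
colouring in which $k_i$ elements have colour $i$, and let $\mathfrak Y$ be its
stabilizer in $\mfS_k$. With $J_j=\sum_{l<j}(l\ j)$, put
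\[
 A=\sum_{\sigma\in\mathfrak Y}\ba^{\kappa(\sigma,\psi_0)}\sigma,\qquad
 B(\bu)=\prod_{j=1}^k\bigl(u_{\psi_0(j)}+J_j\bigr).
\]
Every permutation $\beta$ occurs once in the expansion of $B(\bu)$, and the
indices $j$ at which the scalar is chosen are the smallest elements of its
cycles. The smallest element of a cycle has the largest colour, so
$B(\bu)=\sum_\beta\bu^{\kappa(\beta,\psi_0)}\beta$.

In Young's seminormal basis for the representation $\nu$, the element $J_j$
acts on a tableau by the content of the box containing $j$. For a given chain,
consider the span of the tableaux whose entries of colour $i$ fill
$\nu^{i-1}/\nu^i$ for every $i$. On this span, $B(\bu)B(\bv)$ acts as the
product over boxes in \eqref{eq:chains}. The group $\mathfrak Y$ acts on it by
the outer product of the skew representations, so $A$ has trace
$\prod_ik_i!\,s_{\nu^{i-1}/\nu^i}(1^{a_i})$ there. The chains with sizes $k_i$
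therefore contribute
\[
 \frac1{|\mathfrak Y|}\sum_{\nu\vdash k}\chi_\nu(\mu)\,
 \chi_\nu\bigl(A\,B(\bu)B(\bv)\bigr)
\]
to \eqref{eq:chains}.

By orthogonality, $\sum_\nu\chi_\nu(\mu)\chi_\nu(g)$ is the number of
$\pi\in\mfS_k$ with $\pi g\pi^{-1}=\omega_\mu$. Conjugation by $\pi$ replaces
$\psi_0$ by $\psi_0\pi^{-1}$, which runs $|\mathfrak Y|$ times through the
colourings with multiplicities $k_i$. Summing over the $k_i$, we find that
$K_\mu$ is the sum of
$\ba^{\kappa(\sigma,\psi)}\bu^{\kappa(\beta,\psi)}\bv^{\kappa(\beta',\psi)}$
over all $(\sigma,\psi)\in\mfS_k^{(m)}$ and all $\beta,\beta'$ with
$\sigma\beta\beta'=\omega_\mu$. Replacing $\sigma$ by its inverse gives
\eqref{eq:three}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
Let $x$ and $\tilde x$ be the numbers attached to the $i$th rectangle in the
proof of Proposition \ref{thm:values}. In the new coordinates,
\[
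 x^{-1}=\prod_{j\geq i}(1+\gamma r_j),\qquad
 \tilde x^{-1}=(1+\gamma w)(1+\gamma a_i)\prod_{j<i}(1+\gamma r_j)
 \prod_{j>i}(1+\gamma a_j)^2 .
\]
Take $\mathcal R=\NN[b,\gamma,\T^{-1},\ba,r_1,\dots,r_m,w]$. Then
$x^{-1}G_x=x^{-1}c+(x^{-1}-1)/\gamma$ has coefficients in $\mathcal R$, and so
does $\tilde x^{-1}G_{\tilde x}$.

By homogeneity, dividing $G$ by a scalar and multiplying $z$ by the same scalar
leaves $\Gamma(G,Z(a,z))$ unchanged. So in $\Gamma_i$ we may replace
$G_xG_{\tilde x}$ by $(x\tilde x)^{-1}G_xG_{\tilde x}$, and $z_i$ by
\[
 x\tilde x\,\T^{n_i}=\Ss^{-2}\T^{1-n}\prod_{j<i}(1+\gamma a_j).
\]
Removing the common factor $\Ss^{-2}\T^{1-n}$ from all $m$ alphabets multiplies
\eqref{eq:K} by $(\Ss^2\T^{n-1})^k$. Lemma \ref{thm:cone} now applies to each
of the $m$ operators.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Put $\Q=\T$ and $\Ss=\T^h$, and let $\T\to1$. In \eqref{eq:rowsBC}, a box of
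content $c$ removed at the $j$th step has limiting weight
\[
 (c-\lambda_j)\bigl(c+\lambda_j+2(n-j+h)\bigr)=(c+n-j+h)^2-(\lambda_j+n-j+h)^2 .
\]
By the tableau formula for factorial Schur functions, $I_\nu(\lambda)$ tends to
$(-1)^ks^{[h]}_\nu(\lambda)$. The values \eqref{eq:values} tend to $p_i$,
$-q_i$ and $q_i+p_i+2n_i+2h-1$. The result follows from parts 1 and 3 of
Theorem \ref{thm:main}.
\end{proof}

\begin{remark}
At $\gamma=0$ we have
$\Sigma^A_\mu=(-1)^k\alpha^{\ell(\mu)}z_\mu\theta_\mu$, where $\theta_\mu$ is
the Jack character and $z_\mu$ is the order of the centralizer of $\omega_\mu$
\cite[Section 2]{BDD}. The theorem of \cite{BDD} says that
$(-1)^kz_\mu\theta_\mu$ is a polynomial in $b$, the $p_i$ and the $-q_i$ with
nonnegative integer coefficients. To recover it, we must divide by
$\alpha^{\ell(\mu)}$.

Let $\mathcal C_j\subseteq\mathcal C$ consist of the sums of terms that each
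have at least $j$ factors among $\alpha$, the $u_i$ and the $\hh_l$. By
\eqref{eq:tau}, all the operators on the right of \eqref{eq:rec} other than
$\Gamma$ preserve $\mathcal C_j$. By \eqref{eq:close}, $\eps C$ maps
$\mathcal C_j$ into $\mathcal C_{j+1}$. So does $\eps(C+u_i)$, and hence so
does $\eps C'$. By induction each $\Gamma_i$ preserves $\mathcal C_j$, and
therefore $K_\mu\in\mathcal C_{\ell(\mu)}$. At $\gamma=0$ we have $a_i=p_i$ and
$u_i=-\alpha q_i$, so every term has a factor $\alpha^{\ell(\mu)}$, as
required.
\end{remark}

\end{document}
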